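# A short proof of the Dutkay–Jorgensen theorem on product-form spectral measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutkay and Jorgensen proved that self-similar measures with certain product-form digit sets have orthonormal bases of exponentials. We give a short, self-contained proof. Completeness follows from a pigeonhole count and one inequality, without analytic continuation, cycles or equi-positivity. The proof needs no gcd hypothesis and gives an explicit spectrum, written in a negative base.

## 1. Introduction

Put $e_\lambda(t)=e^{2\pi i\lambda t}$. A set $\Lambda\subset\mathbb R$ is a *spectrum* of a probability measure $\mu$ if $(e_\lambda)_{\lambda\in\Lambda}$ is an orthonormal basis of $L^2(\mu)$. The measure is then called *spectral*. Write $\delta_D$ for the uniform probability measure on a finite set $D$, and $\oplus$ for a sum of sets in which representations are unique.

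Fix an integer $a\ge2$. Finite sets $D,L\subset\mathbb Z$ form a *Hadamard pair* if $L/a$ is a spectrum of $\delta_D$.

We take as the main theorem of [DJ09] its Theorem 3.21, which constructs that paper's new class of spectral measures. Its more elementary theorems on unions of intervals get short proofs in the appendix.

**Theorem 1.** *Let $p\ge1$ and $n_0,\dots,n_{p-1}\ge0$ be integers, let $(C_k,L_k)$, $0\le k<p$, be Hadamard pairs, and let*
$$B=\bigoplus_{k=0}^{p-1}a^{n_kp+k}C_k .$$
*Then the equal-weight invariant measure $\mu_B$ of the maps $x\mapsto a^{-p}(x+b)$, $b\in B$, is spectral.*

In [DJ09] it is also assumed that $\gcd C_0=1$.

Call a Hadamard pair *normalised* if $0\in D$ and $0\in L\subset\{0,\dots,a-1\}$. Any pair can be normalised by translating $D$ and $L$ and reducing $L$ modulo $a$. Up to an affine change of variable, Theorem 1 is a special case of the following.

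**Theorem 2.** *Let $(D_j,L_j)_{j\ge0}$ be an eventually periodic sequence of normalised Hadamard pairs. Suppose that the union of the sets $D_j$ that occur infinitely often has gcd $1$. Then*
$$\mu=\delta_{D_0/a}*\delta_{D_1/a^2}*\delta_{D_2/a^3}*\cdots$$
*has the spectrum*
$$\Lambda=\bigcup_{n\ge0}\Lambda_n,\qquad \Lambda_n=\Big\{\sum_{j<n}l_j(-a)^j:\ l_j\in L_j\Big\}.$$

### Previous proofs

The proof in [DJ09] factors $\mu_B$ into a finitely supported measure and the self-similar measure of a single Hadamard pair in base $a^p$. It then combines their spectra by a convolution lemma. The hard part is that the second factor has a spectrum in $\mathbb Z$. This is imported from the theory of extreme cycles in [DJ06].

The simplest earlier proof of that part known to me is the original one of Łaba and Wang [ŁW]. It studies the Jorgensen–Pedersen function $Q(x)=\sum_\lambda|\hat\mu(x+\lambda)|^2$ in four stages.

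1. Orthogonality, and the extension of $Q$ to an entire function, are taken from [JP].
2. If $Q\not\equiv1$, its minimisers on a dual attractor form a finite set, which is invariant under the transitions of a transfer operator.
3. A count of descendants produces a periodic orbit in this set, and the orbit is shown to consist of integers.
4. The dual digits are chosen to exclude such orbits. Base $2$ is treated separately.

A second method is due to Dutkay, Haussermann and Lai [DHL]. It proves that the periodic zero set of $\hat\mu$ is empty and deduces an equi-positivity estimate. It then builds a spectrum recursively, correcting the frequencies along a sparse sequence of scales.

Li, Miao and Wang [LMW1, LMW2] developed the second method for infinite convolutions, and An and Lai [AL] developed it for other product forms. An, Fu and Jiang [AFJ] recently obtained explicit spectra for the An–Lai measures by extending the transfer-operator and cycle method.

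### What is new

The contribution is the proof, together with the formula for the spectrum that it gives. I do not claim that the mere existence of a spectrum in Theorem 2 is new; compare [LMW2]. There are three simplifications.

* **One inequality gives completeness.** If $q$ is a lower bound for the $Q$-functions of the tails of $\mu$ on a fixed interval, then $Q\ge Q+q(1-Q)$. So it suffices to prove positivity. Neither analyticity nor even continuity of $Q$ is needed, and no set of minimisers or periodic orbit is studied. Orthogonality comes out at the end.
* **Base $-a$ removes the exceptional cases.** It keeps all rescaled frequencies in a compact subinterval of $(-1,1)$, for every $a\ge2$. No frequencies have to be added or corrected.
* **The argument runs one digit at a time.** It therefore needs no lemmas on composing Hadamard pairs or convolving spectral measures. It also applies to non-periodic sequences (Section 5).

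The function $Q$ and its recursion come from [JP]. Counting branches is an idea of [ŁW], also used in [DHL]. The inequality is an elementary substitute for a martingale zero–one law, of the kind used for scaling functions in [DGH].

## 2. Two standard facts

**The Jorgensen–Pedersen criterion.** *A countable set $\Lambda$ is a spectrum of a compactly supported probability measure $\mu$ if and only if $\sum_{\lambda\in\Lambda}|\hat\mu(x+\lambda)|^2=1$ for all real $x$.* Here $\hat\mu(x)=\int e_x\,d\mu$.

Necessity is Parseval's identity for $e_{-x}$. Conversely, taking $x\in-\Lambda$ gives orthogonality. The identity then says that Bessel's inequality is an equality for every $e_{-x}$. So the closed span of the $e_\lambda$ contains all exponentials, and it is $L^2(\mu)$ by the Stone–Weierstrass theorem.

**Weights.** For finite $D\subset\mathbb Z$ put
$$w_D(y)=\Big|\frac1{\#D}\sum_{d\in D}e^{2\pi idy}\Big|^2 .$$
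This is an even, $1$-periodic trigonometric polynomial with values in $[0,1]$. If $0\in D$ and $w_D(y)=1$, then $yD\subset\mathbb Z$, by the equality case of the triangle inequality. If $(D,L)$ is a Hadamard pair, Parseval's identity gives
$$\sum_{l\in L}w_D(y-l/a)=1\qquad(y\in\mathbb R).\tag{1}$$

## 3. Proof of Theorem 2

Put $r=-a$ and
$$F=|\hat\mu|^2,\qquad P_n(t)=\prod_{j<n}w_{D_j}\big(t/r^{j+1}\big),\qquad Q(x)=\sum_{\lambda\in\Lambda}F(x+\lambda).$$
We must show that $Q\equiv1$.

Let $F_n$ and $Q_n$ be the functions $F$ and $Q$ of the tail sequence $(D_{n+j},L_{n+j})_{j\ge0}$. There are only finitely many different tails, and each satisfies the hypotheses of the theorem. Keeping only the term $\lambda=0$ shows that $Q_n\ge F_n$.

The function $P_n$ has period $r^n$. Since the weights are even, $P_n$ decreases to $F$, and
$$F(t)=P_n(t)\,F_n(t/r^n).\tag{2}$$

Expansions in base $r$ with digits in $\{0,\dots,a-1\}$ are unique. Thus $\Lambda_{n+1}$ consists of the distinct *children* $\lambda+lr^n$, $l\in L_n$, of the points $\lambda\in\Lambda_n$. By periodicity,
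$$P_{n+1}(x+\lambda+lr^n)=P_n(x+\lambda)\;w_{D_n}\Big(\frac{x+\lambda+lr^n}{r^{n+1}}\Big).\tag{3}$$
By (1), the last factors sum to $1$ over $l\in L_n$. Induction gives
$$\sum_{\lambda\in\Lambda_n}P_n(x+\lambda)=1.\tag{4}$$
Since $F\le P_n$ and $\Lambda_n$ increases to $\Lambda$, it follows that $Q\le1$. Grouping the elements of $\Lambda$ by their first $n$ digits and using (2), we also get
$$Q(x)=\sum_{\lambda\in\Lambda_n}P_n(x+\lambda)\,Q_n\Big(\frac{x+\lambda}{r^n}\Big).\tag{5}$$

Fix $c$ with $\frac a{a+1}<c<1$, and let $I=[-c,c]$. In the sum $\lambda/r^n=\sum_{j<n}l_jr^{j-n}$ the powers of $r$ alternate in sign. So its positive and negative parts each have size at most $(a-1)(a^{-1}+a^{-3}+\cdots)=\frac a{a+1}$. Hence, for each real $x$,
$$(x+\Lambda_n)/r^n\subset I\quad\text{for all large }n.\tag{6}$$

**Step 1: $Q(x)>0$ for every $x\notin\mathbb Z$.**

The finitely many functions $F_k$ are continuous and equal to $1$ at $0$. So, by (2) with $k$ large, every zero of $F$ in $I$ is a zero of the nonzero trigonometric polynomial $P_k$. The same argument applies to each tail. Thus the zeros in $I$ of all the $F_n$ form a finite set $Z$.

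Call $\lambda\in\Lambda_n$ *live* at level $n$ if $P_n(x+\lambda)>0$. By (3), every live point has a live child. If it has only one, the corresponding weight in (3) equals $1$, which forces $xD_n\subset\mathbb Z$.

Since $x\notin\mathbb Z$, the gcd hypothesis shows that $xD_n\not\subset\mathbb Z$ for infinitely many $n$. So the number of live points never decreases, and it at least doubles infinitely often. For large $n$ it exceeds $\#Z$. By (6), some live $\lambda$ then has $(x+\lambda)/r^n\in I\setminus Z$. By (2), $F(x+\lambda)>0$.

**Step 2: $Q(x)=1$ for every real $x$.**

The only integer in $I$ is $0$, and $Q_n(0)\ge F_n(0)=1$. So Step 1, applied to the tails, shows that every $Q_n$ is positive on $I$. Each $Q_n$ is a sum of nonnegative continuous functions, so it is lower semicontinuous and attains its minimum on $I$. As there are finitely many tails, there is $q>0$ such that $Q_n\ge q$ on $I$ for all $n$.

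Fix $x$ and $k$, and let $n\ge k$ be large enough for (6). In (5), use $Q_n\ge F_n$ for the terms with $\lambda\in\Lambda_k$, and $Q_n\ge q$ for the others. By (2) and (4),
$$Q(x)\ \ge\ \sum_{\lambda\in\Lambda_k}F(x+\lambda)+q\Big(1-\sum_{\lambda\in\Lambda_k}P_n(x+\lambda)\Big).$$
Let $n\to\infty$ and then $k\to\infty$. This gives
$$Q(x)\ \ge\ Q(x)+q\,\big(1-Q(x)\big).$$
Since $q>0$ and $Q(x)\le1$, we conclude that $Q(x)=1$. ∎

## 4. Proof of Theorem 1

Translations and dilations preserve spectrality. Translating the sets $C_k$ only translates $\mu_B$, so assume that $0\in C_k$ for all $k$. If every $C_k$ is $\{0\}$, then $\mu_B$ is a point mass, which is spectral.

Otherwise let $g=\gcd\bigcup_kC_k$. Replacing each $(C_k,L_k)$ by the Hadamard pair $(C_k/g,\,gL_k)$ only dilates $\mu_B$. So we may assume that $g=1$ and that all the pairs are normalised.

The measure $\mu_B$ is the convolution of the measures $\delta_{a^{-mp}B}$, $m\ge1$. Since the sum defining $B$ is direct, $\mu_B$ is the convolution of the measures
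$$\delta_{a^iC_k},\qquad i=(n_k-m)p+k,\quad 0\le k<p,\quad m\ge1 .$$
These exponents $i$ are distinct, are less than $M=p\max_kn_k$, and include every negative integer.

For each such $i$, put the pair $(C_k,L_k)$ in position $j=M-1-i$. Put the pair $(\{0\},\{0\})$ in the finitely many remaining positions $j\ge0$. From position $M$ on, this sequence runs periodically through all $p$ pairs. So Theorem 2 applies. Its measure $\mu$ is the image of $\mu_B$ under $t\mapsto a^{-M}t$, and hence $\mu_B$ is spectral. ∎

The negative of a spectrum is a spectrum. So, with the normalisation above, $\mu_B$ has the spectrum
$$(-a)^{-M}\Lambda=\Big\{\sum_{k=0}^{p-1}\sum_{m\ge1}l_{k,m}\,(-a)^{(m-n_k)p-k-1}:\ l_{k,m}\in L_k,\ \text{finitely many nonzero}\Big\}.$$

For example, take $a=p=2$, $C_k=L_k=\{0,1\}$ and $(n_0,n_1)=(0,1)$. Then $B=\{0,1,8,9\}$, the counterexample of [DJ09] to the Łaba–Wang conjecture. Every integer has a finite expansion in base $-2$, so the formula gives the known spectrum $\{0,\frac14\}+\mathbb Z$.

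## 5. Non-periodic sequences

This section is not needed for Theorem 1. It shows that the same argument covers measures usually treated by equi-positivity.

**Proposition 3.** *The conclusion of Theorem 2 holds for every sequence drawn from a finite list of normalised Hadamard pairs, provided that, for some $p$, the union of any $p$ consecutive sets $D_j$ has gcd $1$.*

*Proof.* Periodicity was used only to obtain the finite set $Z$ and the constant $q$. Let $\Sigma$ be the set of all sequences satisfying the hypothesis with the given list and the given $p$. It is shift-invariant and compact in the product topology.

For $\omega\in\Sigma$, write $F_\omega$ and $Q_\omega$ for the associated functions. The product defining $F_\omega(t)$ converges uniformly for $\omega\in\Sigma$ and bounded $t$, so it is jointly continuous. Hence all the $F_\omega$ are positive on a common neighbourhood of $0$. Thus a single $k$ works for all $\omega$ at the start of Step 1. There are finitely many possibilities for $P_k$, so $Z$ is finite and Step 1 holds for every $\omega$.

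Now $Q_\omega(x)$ is positive on the compact set $\Sigma\times I$ and is an increasing limit of continuous functions there. So it has a positive minimum $q$, and Step 2 applies unchanged. ∎

For a common base $a$, this contains [LMW1, Corollary 1.2] and supplies an explicit spectrum.

## Appendix. Unions of intervals

We give short proofs of Theorems 3.25, 3.28 and 3.29 of [DJ09]. They are independent of Sections 3–5. Let $A\subset\mathbb Z$ be finite and nonempty, and put $\Omega=A+[0,1]$. Spectra of $A$ and $\Omega$ mean spectra of their uniform probability measures.

**Proposition 4.** *The spectra of $\Omega$ are exactly the sets $\Gamma+\mathbb Z$ with $\Gamma$ a spectrum of $A$. Only finitely many of them contain $0$.*

*Proof.* The squared modulus of the Fourier transform is $F=w_A\,s$, where $s(t)=(\sin\pi t/\pi t)^2$. The set $\{0\}\cup\{F=0\}=\mathbb Z\cup\{w_A=0\}$ is $1$-periodic. So if $\Lambda$ is an orthogonal set of frequencies, then so is $\Lambda+\mathbb Z$. Every spectrum of $\Omega$ therefore has the form $\Gamma+\mathbb Z$, with the elements of $\Gamma$ distinct modulo $1$. The elements of a spectrum of $A$ are also distinct modulo $1$.

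For any such $\Gamma$, the identity $\sum_{k\in\mathbb Z}s(t+k)=1$ gives
$$\sum_{\lambda\in\Gamma+\mathbb Z}F(x+\lambda)=\sum_{\gamma\in\Gamma}w_A(x+\gamma).$$
The criterion of Section 2 proves the first claim. If a spectrum contains $0$, its points in $(0,1)$ are among the finitely many zeros of $w_A$ there. This proves the second. ∎

**Proposition 5.** *The set $\Omega$ is the attractor of a non-overlapping system $x\mapsto(x+b)/N$, with integer digits $b$ and an integer $N\ge2$, if and only if $A\oplus C=\{0,\dots,n-1\}$ for some $C\subset\mathbb Z$ and some $n$. In that case $A$ and $\Omega$ are spectral.*

The equivalence is argued as in [DJ09]. The decomposition used for spectrality is Long's [Lo]. We obtain it by comparing one coefficient, in place of the three-case induction reproduced in [DJ09].

*Proof.* If $A\oplus C=\{0,\dots,n-1\}$, the translates of $\Omega$ by $C+nA$ tile $n\Omega$, so we can take $N=n$. (If $n=1$, then $\Omega$ is a unit interval and $N=2$ works.) Conversely, iterating the system tiles $N^k\Omega$ by integer translates of $\Omega$. For large $k$ the gaps of $N^k\Omega$ are longer than the diameter of $\Omega$. Each component is then tiled separately, so $A$ tiles an interval of integers.

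We show by induction on $n$ that both $A$ and $C$ are spectral. Translate them so that $\min A=\min C=0$. If either is $\{0\}$, the other is $\{0,\dots,n-1\}$, which has the spectrum $\frac1n\{0,\dots,n-1\}$. Otherwise assume by symmetry that $1\in A$. Let $d\ge2$ be the least positive element of $C$. Then $E=\{0,\dots,d-1\}\subset A$.

The polynomials
$$G(z)=(1-z)\sum_{u\in A}z^u,\qquad H(z)=\sum_{v\in C}z^v$$
have constant term $1$, degrees less than $n$, and product $1-z^n$. We claim that both are polynomials in $z^d$.

If not, let $m=kd+i$, with $0<i<d$, be the least exponent not divisible by $d$ that occurs in either. Comparing coefficients of $z^m$ in the product gives $G_m+H_m=0$. Hence $H_m=1$ and $G_m=-1$, so $m\in C$ and $m-1\in A$. Since $G_j=0$ for $kd<j<m$, also $kd\in A$. Then $kd+d=(d-i)+m$ has two representations in $A+C$, a contradiction.

It follows that $d\mid n$, $A=E\oplus dA'$ and $C=dC'$, where $A'\oplus C'=\{0,\dots,n/d-1\}$. By induction, $A'$ and $C'$ have spectra $\Gamma$ and $\Gamma'$. Then $\Gamma'/d$ is a spectrum of $C$. Since $w_A(t)=w_E(t)\,w_{A'}(dt)$,
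$$\sum_{\gamma\in\Gamma}\sum_{j\in E}w_A\Big(x+\frac{\gamma+j}d\Big)=\sum_{\gamma\in\Gamma}w_{A'}(dx+\gamma)=1 .$$
So $(\Gamma+E)/d$ is a spectrum of $A$, and $\Omega$ is spectral by Proposition 4. ∎
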